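\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EN}{E/\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\begin{center}
{\LARGE\bf The photo-philic QCD axion in SU(5)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
\begin{quote}
We construct a four-dimensional SU(5) theory in which the QCD axion has an exponentially large coupling to photons, a possibility thought to be excluded by grand unification. The new fermions fill complete multiplets, but their doublets and triplets obtain radiative masses from different sites of a clockwork sector. The Peccei-Quinn symmetry is accidental and does not commute with SU(5). We prove that with $K\geq4$ vector-like pairs, and with all operators allowed by an anomaly-free symmetry, physics at the unification scale $M_U$ first contributes to the axion potential at order $M_U^{-2K}$. Scalar masses must be tuned to be light, like that of the Higgs doublet, but no cancellation in the axion potential is needed. Four pairs suffice to span the region between the QCD line and the helioscope bound. A variant contains an ultralight axion that couples to photons and not to gluons.
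\end{quote}

\section{Introduction}
\label{sec:intro}

The QCD axion \cite{PQ,WW} explains why the vacuum angle of strong interactions is smaller than about $10^{-10}$, and it can account for Dark Matter (DM). Most searches for it use the interaction $-\frac14 g_{a\gamma\gamma}aF_{\mu\nu}\tilde F^{\mu\nu}$. In terms of the decay constant $f_a$ one has \cite{precisely}
\be\label{gagg}
g_{a\gamma\gamma}=\frac{\alpha}{2\pi f_a}\left(\frac{E}{\mathcal N}-1.92\right),\qquad m_a^2f_a^2=\chi\simeq(75.5\,\mathrm{MeV})^4,
\ee
where $E$ and $\mathcal N$ are the electromagnetic and color anomalies of the Peccei-Quinn (PQ) symmetry. Models with $\EN=O(1)$ define the QCD line in the $(m_a,g_{a\gamma\gamma})$ plane.

Farina, Pappadopulo, Rompineve and Tesi \cite{FPRT} showed that a QCD axion can lie exponentially far above this line. They attached colored fermions to site $N$ of a clockwork chain \cite{clockwork} and colorless charged fermions to site $M<N$, obtaining $\EN\simeq2\cdot3^{N-M}$. Other mechanisms with a similar effect were found later \cite{AFRW,selective}.

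The status of this result in a Grand Unified Theory (GUT) was examined by Agrawal, Nee and Reig \cite{ANR}. They argued that the clockwork enhancement is impossible with complete GUT multiplets. More generally, they concluded that no axion of a simple four-dimensional GUT lies parametrically above the QCD line, unless contributions to its mass are finely cancelled. This bound has since been extended to orbifold and string GUTs, and is used as a test of unification (see \cite{NRW} and references therein). The most recent classification covers simple GUTs without chiral exotics, except SU($n$) with $n>37$, and allows only $\EN=8/3$ or $2/3$ \cite{newGUT}. The ways around the bound that we know of use further gauge sectors. These are many copies of the Standard Model (SM) \cite{ZN}, or a hidden photon with large kinetic mixing, which gains a factor of 10 to 100 \cite{DTY}.

Here we show that the full exponential enhancement is possible with gauge group SU(5). For all integers $K\geq4$ and $N>M\geq0$ we give a model, with $K$ pairs of fermions in $\mathbf5+\bar{\mathbf5}$, in which
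\be\label{main}
\frac{E}{\mathcal N}=2\cdot3^{N-M}+\frac23\,,\qquad
\delta V(a)=O\!\left(\frac{\Lambda^{2K+4}}{M_U^{2K}}\right).
\ee
Here $\Lambda$ is the scale of the new particles, $M_U$ is the unification scale, and $\delta V$ is the axion potential generated by physics at or above $M_U$. The PQ symmetry is not imposed. We impose a global symmetry $\Gamma$ that commutes with SU(5) and has no SU(5) anomaly, and we allow every $\Gamma$-invariant operator with an arbitrary phase. For $K=4$ and $\Lambda=10^8\GeV$, the potential $\delta V$ is far too small to affect the strong CP problem.

Besides the clockwork, we borrow two ideas. The fermion masses come from the loop used in radiative models of neutrino mass \cite{Ma,Dirac}. The axion potential is suppressed by collective breaking along a ring in theory space \cite{ACG}. Such structures, and Abelian symmetries more generally, have been used to protect axions from Planck-scale effects \cite{BarrSeckel,moose}. What is new is their use to protect a PQ symmetry from the unified interactions that break it, together with the selection rule that establishes Eq.~\eqref{main}.

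Section~\ref{sec:review} recalls what unification implies for the axion, and Section~\ref{sec:standard} explains why the ordinary clockwork does not evade it. In Section~\ref{sec:model} we present the model and derive Eq.~\eqref{main}. Section~\ref{sec:pheno} describes its parameter space, and Section~\ref{sec:conclusions} its limitations.

\section{A brief review of axions and unification}
\label{sec:review}

A $\mathbf5$ of SU(5) contains a color triplet of hypercharge $-1/3$ and a weak doublet of hypercharge $1/2$. Consider several pairs $\mathbf5+\bar{\mathbf5}$, with mass matrices $\mathcal M_3$ for the triplets and $\mathcal M_2$ for the doublets. Integrating them out as in the KSVZ model \cite{KSVZ} gives, up to a conventional overall sign,
\be\label{anomaly}
\mathcal L\supset-\frac{\alpha_s}{8\pi}\,\arg\det\mathcal M_3\;G\tilde G
-\frac{\alpha}{8\pi}\left(2\arg\det\mathcal M_2+\frac23\arg\det\mathcal M_3\right)F\tilde F .
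\ee
If the determinants depend on an angular field $\Theta$ as $\det\mathcal M_{2,3}\propto e^{iw_{2,3}\Theta}$, then
\be\label{winding}
\frac{E}{\mathcal N}=2\,\frac{w_2}{w_3}+\frac23\,.
\ee
A PQ symmetry that commutes with SU(5) has $w_2=w_3$, and hence $\EN=8/3$ \cite{Srednicki}. Anomaly matching makes this value independent of the matter content and of the way SU(5) is broken \cite{ANR}.

A different ratio therefore requires a symmetry that emerges only below $M_U$. Such symmetries occur in composite models \cite{RediSato,ANR}. They are broken by the four-fermion operators from the exchange of heavy gauge bosons, and a single exchange gives $\delta V\sim\Lambda^6/M_U^2$. The strong CP problem requires $\partial\,\delta V/\partial(a/f_a)\lesssim10^{-10}\chi\simeq3\times10^{-15}\GeV^4$. This is marginal already for $\Lambda=1$\,TeV and $M_U=2\times10^{16}\GeV$, before any enhancement. The four-fermion operators cannot be removed. We will arrange that many of them are needed to produce a potential.

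\section{The standard clockwork axion}
\label{sec:standard}

A clockwork chain \cite{clockwork} consists of complex singlets $\phi_0,\dots,\phi_N$ with potential
\be\label{CW}
V=\sum_{n=0}^N\left(-m^2|\phi_n|^2+\lambda|\phi_n|^4\right)-\sum_{n=0}^{N-1}\left(\kappa\,\phi_n^\dagger\phi_{n+1}^3+\mathrm{h.c.}\right).
\ee
It has one U(1) symmetry, under which $\phi_n$ has charge $3^{N-n}$. For $0<\kappa\ll\lambda$ all the fields have nearly the same expectation value $v$, and the second sum locks their phases. The flat direction and its kinetic term are
\be\label{flat}
\phi_n=v\,e^{i3^{N-n}\theta},\qquad
\mathcal L=\frac12(3^Nf)^2(\partial\theta)^2,\qquad
f^2=2v^2\sum_{n=0}^N9^{-n}\simeq\left(\frac{3v}{2}\right)^2 .
\ee
Unequal parameters and small quartics $|\phi_n|^2|\phi_m|^2$ change $f$ but not the charges.

To reproduce the enhancement of \cite{FPRT} we want doublet masses with the phase of $\phi_M$ and triplet masses with the phase of $\phi_N$. Yukawa couplings cannot do this naturally. If a symmetry commuting with SU(5) allows $\phi_M$ to couple to the doublets of a pair $\mathbf5+\bar{\mathbf5}$, it allows the same coupling for the triplets.

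Scalars behave differently, because their masses are unprotected. When one component of a scalar multiplet is made light, the others generically remain at $M_U$, as happens for the Higgs. Fermion masses generated by loops of light scalars can therefore distinguish doublets from triplets.

\section{The unified clockwork axion}
\label{sec:model}

\subsection{A ring of radiative masses}

We start from an SU(5) theory with three families, broken to the SM by an adjoint $\Sigma$. Fix $K\geq4$ and $N>M\geq0$, and let
\be
t\equiv3^{N-M}\geq3 .
\ee
We add $3K$ copies $\phi^c_n$ of the chain \eqref{CW}, labeled by $c=(i,j)$ with $i=1,\dots,K$ and $j=1,2,3$. We also add $2K$ left-handed fermions $\Psi_\nu$, with $\nu$ defined modulo $2K$. They are in the $\mathbf5$ for odd $\nu$ and in the $\bar{\mathbf5}$ for even $\nu$, and form the nodes of a ring,
\be
\Psi_1\overset{\rm weak}{\longleftrightarrow}\Psi_2\overset{\rm color}{\longleftrightarrow}\Psi_3\overset{\rm weak}{\longleftrightarrow}\cdots\overset{\rm weak}{\longleftrightarrow}\Psi_{2K}\overset{\rm color}{\longleftrightarrow}\Psi_1 .
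\ee
Link $\ell$ joins $\Psi_\ell$ to $\Psi_{\ell+1}$. We call it weak if $\ell$ is odd and color if $\ell$ is even. \emph{Block} $i$ consists of the links $2i-1$ and $2i$ and of the three chains $(i,j)$. The two links couple to different sites of these chains, through the fields $\sigma_j$ of charge $q$ defined by
\be\label{sigma}
\text{link }2i-1:\quad\sigma_j=\phi^{(i,j)}_M,\ \ q=t;\qquad\qquad
\text{link }2i:\quad\sigma_j=\phi^{(i,j)}_N,\ \ q=1 .
\ee

Each link has its own mediators: two singlet fermions $\xi,\xi^c$ and two scalars $S,S'$ in the $\mathbf5$. Calling $\Psi$ and $\Psi^c$ the $\mathbf5$ and the $\bar{\mathbf5}$ at its ends, its interactions are
\be\label{link}
-\mathcal L_\ell=y\,S^\dagger\Psi\,\xi+y'\,\Psi^cS'\xi^c+h\,\sigma_1^\dagger\,\xi\xi^c+\lambda'\sigma_2\sigma_3\,S'^\dagger S+\mathrm{h.c.}
\ee
All of this is SU(5) invariant. The scalars are split in the usual way by terms $S^\dagger(m_0^2+m_1\Sigma+\lambda_2\Sigma^2)S$. We choose the parameters so that on weak links only the doublets of $S$ and $S'$ are light, and on color links only the triplets. The light components have masses of order $\Lambda\sim v\ll M_U$ and no expectation values.

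Below $M_U$, a weak link then involves only the doublets of its two nodes, and a color link only the triplets. We denote these components by $\psi$ and $\psi^c$. Every node touches one link of each kind, so each component of each $\Psi_\nu$ belongs to exactly one link.

\subsection{Exact and accidental symmetries}

Restricted to the light fields, Eqs.~\eqref{CW} and \eqref{link} are invariant under $\T=\mathrm U(1)^{7K}$. Its generators are the $3K$ clockwork charges $X_c$ and, for each link, a fermion number $F_\ell$ and a mediator number $W_\ell$. The charges are given in Table~\ref{tab:charges}. The SM fields are neutral. We also allow any other light neutral scalars of zero color triality, which can be used to unify the gauge couplings, provided their dimensionful couplings are at most of order $\Lambda$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}
\toprule
 & $\psi$ & $\psi^c$ & $\xi$ & $\xi^c$ & $S$ & $S'$\\
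\midrule
$2X/q$ & $(-1,-1,-1)$ & $(-1,-1,-1)$ & $(1,0,0)$ & $(1,0,0)$ & $(0,-1,-1)$ & $(0,1,1)$\\
$F_\ell$ & $1$ & $-1$ & $-1$ & $1$ & $0$ & $0$\\
$W_\ell$ & $0$ & $0$ & $1$ & $-1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{\small\it Charges of the light fields of link $\ell$. The three entries of $X$ refer to the three chains of its block, and all other charges vanish. The singlet $\phi^c_n$ carries only $X_c=3^{N-n}$.}
\label{tab:charges}
\end{table}

The group $\T$ does not commute with SU(5). The heavy gauge bosons couple to the currents
\be
J_\nu^\mu=\Psi_\nu^{(2)\dagger}\,\bar\sigma^\mu\,\Psi^{(3)}_\nu ,
\ee
made of the doublet and the triplet of node $\nu$, and these currents are charged under $\T$. From Table~\ref{tab:charges}, $J_\nu$ has $F_{\nu-1}=1$ and $F_\nu=-1$. Its doublet contributes $X=t/2$ on the three chains of the adjacent weak link, and its triplet contributes $X=-1/2$ on those of the adjacent color link. Writing $[J_\nu]$ for this charge vector, the combination $\sum_\nu x_\nu[J_\nu]$ has
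\be\label{charges}
W_\ell=0,\qquad F_\ell=x_{\ell+1}-x_\ell,\qquad
X_{(i,j)}=t\,\frac{x_{2i-1}+x_{2i}}2-\frac{x_{2i}+x_{2i+1}}2 .
\ee
All the $F_\ell$ vanish only when $x_\nu=x$ is constant, and in that case
\be\label{constant}
X_c=(t-1)\,x\quad\text{for every }c .
\ee
In particular the $2K$ vectors $[J_\nu]$ are linearly independent.

We define $\Gamma\simeq\mathrm U(1)^{5K}$ as the connected subgroup of $\T$ whose generators give zero charge to every $J_\nu$. It acts in the same way on both components of each $\Psi_\nu$. We extend it to the full theory by giving the heavy components of $S$ and $S'$ the charges of their light partners. Then $\Gamma$ commutes with SU(5) and leaves Eq.~\eqref{link} invariant.

It is also free of SU(5) anomalies. The $F_\ell$ and $W_\ell$ are vector-like, so a generator $\sum_c\alpha_cX_c+\dots$ has a color anomaly proportional to $\sum_c\alpha_c$. By Eq.~\eqref{constant} this sum vanishes for the generators of $\Gamma$.

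We impose only $\Gamma$. The PQ symmetry, generated by $\sum_cX_c$, lies outside it. We show in Section~\ref{sec:rule} that the most general $\Gamma$-invariant renormalizable lagrangian of the light fields nevertheless preserves all of $\T$.

The only dimensionful parameters that $\T$ allows for the fields of the chains and links are diagonal scalar masses. Indeed, $\psi\psi^c$ and $\xi\xi^c$ are charged, $S'^\dagger S$ is charged under two different chains, and all clockwork charges are odd.

\subsection{A photo-philic axion in SU(5)}

The bilinear $\psi\psi^c$ is charged under three chains, so it has no Yukawa coupling. Its mass arises from a finite loop of mediators, as in \cite{Dirac}. Up to a sign,
\be\label{loop}
m_\ell=yy'h^*\lambda'\,\sigma_1\sigma_2\sigma_3\int\!\frac{d^4k_E}{(2\pi)^4}\,\frac1{(k_E^2+m_\xi^2)(k_E^2+m_+^2)(k_E^2+m_-^2)}\,,
\ee
where $m_\xi=|h|v$ and $m_\pm$ are the mass eigenvalues of the light $S,S'$ system. The integral is positive, and equals $1/(32\pi^2m_\xi^2)$ for equal masses. Couplings of order one give $|m_\ell|\sim10^{-3}v$.

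The phase of $m_\ell$ is fixed by $\T$ to all orders. Let $\theta_c$ be the flat direction of chain $c$, and let $\Theta=\sum_c\theta_c$. Multiplying the masses of the weak links and of the color links, we find
\be
\det\mathcal M_2\propto e^{it\Theta},\qquad\det\mathcal M_3\propto e^{i\Theta}.
\ee
Both anomalous couplings in Eq.~\eqref{anomaly} depend only on $\Theta$. The QCD axion is therefore the canonically normalized field $a=3^Nf\,\Theta/\sqrt{3K}$, and Eq.~\eqref{winding} gives
\be\label{result}
\frac E{\mathcal N}=2\cdot3^{N-M}+\frac23,\qquad
f_a=\frac{3^Nf}{\sqrt{3K}},\qquad
g_{a\gamma\gamma}\simeq\frac\alpha\pi\,\frac{\sqrt{3K}}{3^Mf}\quad(t\gg1).
\ee
This is the first half of Eq.~\eqref{main}. The $3K-1$ directions orthogonal to $a$ are exact Nambu-Goldstone bosons of $\Gamma$, with no anomalous coupling to gluons or photons.

It is instructive to see why there is no conflict with anomaly matching. The heavy scalars of link $\ell$ generate a mass $\epsilon_\ell$ for the other components of its two nodes. It is given by Eq.~\eqref{loop} with $m_\pm\sim M_U$, so that $\epsilon_\ell/m_\ell\sim\Lambda^2/M_U^2$. Each mass matrix then has a cyclic form, and its determinant has two terms. Up to overall signs,
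\be\label{dets}
\det\mathcal M_2=\prod_{\rm weak}m_\ell-(-1)^K\prod_{\rm color}\epsilon_\ell,\qquad
\det\mathcal M_3=\prod_{\rm weak}\epsilon_\ell-(-1)^K\prod_{\rm color}m_\ell .
\ee
In both expressions the first term varies as $e^{it\Theta}$ and the second as $e^{i\Theta}$. The winding number is that of the larger term. Without scalar splittings $\epsilon_\ell=m_\ell$, the determinants coincide, and $w_2=w_3$. As the splittings are turned on, a determinant passes through zero and its winding number jumps.

The interference of the two terms breaks PQ. At one loop in the fermions it gives
\be\label{oneloop}
\delta V\sim\frac{|m_\ell|^4}{16\pi^2}\left|\frac{\epsilon_\ell}{m_\ell}\right|^K\cos\big[(t-1)\Theta+\delta\big],
\ee
which is of order $M_U^{-2K}$. We now show that no contribution arises at a lower order.

\subsection{Collective breaking of the PQ symmetry}
\label{sec:rule}

Physics at or above $M_U$ generates local operators made of the light fields, invariant under $\Gamma$ and under the SM gauge group. This includes small SU(5) instantons, since $\Gamma$ has no anomaly. We give an operator of dimension $\Delta\geq4$ a coefficient of order $M_U^{4-\Delta}$, and assume no SU(5) relations among the coefficients.

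The $\T$ charge of a $\Gamma$-invariant operator vanishes on every generator on which all the $[J_\nu]$ vanish. It is therefore a linear combination $\sum_\nu x_\nu[J_\nu]$, and has the form \eqref{charges} for a unique set of real numbers $x_\nu$. These differ from one another by integers, because the $F_\ell$ are integers, but they need not be integers themselves. Let $s$ be the number of nodes with $x_\nu\neq0$, so that the operator breaks $\T$ exactly when $s>0$. We claim that
\be\label{rule}
\Delta\geq\max(s+4,\,6)\qquad\text{whenever }s>0 .
\ee
To derive this bound we first reduce the operator to a simple form, and then count.

\paragraph{Reduction.}
Since $W_\ell=0$, the mediators of each link can be grouped into pairs of opposite $W_\ell$. A field paired with its own conjugate is neutral and can be dropped. Up to conjugation there are six other pairs, and we replace them as follows:
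\be\label{replace}
\begin{aligned}
SS'^\dagger&\to\sigma_2^\dagger\sigma_3^\dagger, &\qquad S\xi^\dagger&\to\psi, &\qquad S\xi^c&\to\psi\,\sigma_1,\\
\xi\xi^c&\to\sigma_1, & S'\xi^c&\to\psi^{c\dagger}, & S'\xi^\dagger&\to\psi^{c\dagger}\sigma_1^\dagger .
\end{aligned}
\ee
Next we drop the pairs $\psi^\dagger\psi$ and $\psi^{c\dagger}\psi^c$, and replace $\psi\psi^c$ by $(\sigma_1\sigma_2\sigma_3)^\dagger$, and likewise for its conjugate. Each step preserves the $\T$ charges and does not increase the dimension. The result is used only for counting, so its gauge and Lorentz indices do not matter.

Link $\ell$ is left with $|F_\ell|$ fermions, each carrying the same charge $\pm q/2$ on all three chains of its block. Their total is $qp_\ell/2$, with $|p_\ell|\leq|F_\ell|$ and $p_\ell\equiv F_\ell$ modulo 2. Define
\be
u_\ell=\frac{x_\ell+x_{\ell+1}\mp p_\ell}2 ,
\ee
with the upper sign for weak links and the lower sign for color links. Then $u_\ell$ lies in the closed interval between $x_\ell$ and $x_{\ell+1}$, and differs from both by integers.

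By Eq.~\eqref{charges}, the singlets must supply the remaining charge $t\,u_{2i-1}-u_{2i}$ on each of the three chains of block $i$. If this charge is not zero we call the block \emph{unmatched}, and it contains at least three singlets. With $A_u$ unmatched blocks we obtain
\be\label{count}
\Delta\geq\frac32L+3A_u+\Delta_0,\qquad L\equiv\sum_\ell|x_{\ell+1}-x_\ell| ,
\ee
where $\Delta_0$ is the dimension carried by the SM fields in the original operator.

\paragraph{Counting.}
Call a block \emph{active} if $(u_{2i-1},u_{2i})\neq(0,0)$. Every unmatched block is active. Let $A_m$ be the number of the other active blocks, and let $A=A_u+A_m$. These other blocks have $u_{2i}=t\,u_{2i-1}\neq0$. Since the two numbers have the same sign and differ by a nonzero integer,
\be\label{ascent}
|u_{2i}|\geq|u_{2i-1}|+1 .
\ee
Interpolate the $x_\nu$ linearly to a continuous function $x$ on the ring. It passes through $u_1,u_2,\dots$ in order. Both $x$ and $|x|$ have total variation $L$. As the ring is closed, the total ascent of $|x|$ is $L/2$. There are two cases.

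\begin{itemize}
\item All blocks are active. The ascents \eqref{ascent} occur on disjoint arcs, so $L/2\geq A_m$. Eq.~\eqref{count} gives $\Delta\geq3K$. For $K\geq4$ this is at least $2K+4\geq s+4$, and Eq.~\eqref{rule} holds.

\item Some block is not active. Then $x$ vanishes somewhere, and all the $x_\nu$ and $u_\ell$ are integers. Let $R\geq1$ be the number of maximal arcs on which $x\neq0$. On each of them $|x|$ climbs from 0 to 1. The ascents \eqref{ascent} start from $|u_{2i-1}|\geq1$, so they are additional to these. Hence $L/2\geq R+A_m$, and
\be\label{count2}
\Delta\geq3R+3A+\Delta_0 .
\ee
An arc containing $r$ nodes contains $r-1$ whole links. These have $u_\ell\neq0$ and so belong to active blocks. Therefore $s\leq R+2A$, and $\Delta-s\geq2R+A$. This proves Eq.~\eqref{rule} unless $R=1$ and $A\leq1$.
\end{itemize}

It remains to treat $R=1$ and $A\leq1$, where $s\leq1+2A\leq3$. If $s=2$, then $A=1$ and Eq.~\eqref{count2} gives $\Delta\geq6$, as required. If $s$ is odd, it is enough to show that $\Delta\geq6+3A$.

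\begin{itemize}
\item Suppose $\max|x|\geq2$, so that $L\geq4$. If $A_m=0$, Eq.~\eqref{count} gives $\Delta\geq6+3A$. If $A_m=1$, then $\max|x|\geq t\geq3$, so $L\geq6$ and $\Delta\geq9$.

\item Suppose $\max|x|=1$. Exactly two links have $F_\ell\neq0$, and both have $|F_\ell|=1$. Their labels differ by the odd number $s$, so exactly one of them is a color link. By Table~\ref{tab:charges}, the fields of a color link have color triality $F_\ell+W_\ell$. The link fields in the operator thus have total triality $\pm1$, and gauge invariance requires a SM quark. The number of link fermions is even, since $\sum_\ell F_\ell=0$, so Lorentz invariance requires a second SM fermion. Hence $\Delta_0\geq3$, and Eq.~\eqref{count2} gives $\Delta\geq6+3A$.
\end{itemize}

This completes the proof of Eq.~\eqref{rule}. In particular, $\T$ is an accidental symmetry of all operators of dimension less than six.

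\paragraph{The axion potential.}
Treat the coefficients of the $\T$-breaking operators as spurions. Consider a term in the potential for the $\theta_c$, at any loop order, with insertions of such operators $\mathcal O_b$. It is suppressed by at least
\be
p=\sum_b(\Delta_b-4)
\ee
powers of $M_U$. Power divergences do not alter this counting, since they only renormalize $\Gamma$-invariant operators that we have already included.

The $F_\ell$ are not spontaneously broken, so the insertions must be neutral under them in total. By Eq.~\eqref{charges}, the sum $\sum_bx_\nu^{(b)}$ then has the same value $x$ at every node. By Eq.~\eqref{constant}, the term is proportional to $e^{ik\Theta}$ with $k=(t-1)x$. It depends on the axion only if $x\neq0$. In that case each of the $2K$ nodes has $x^{(b)}_\nu\neq0$ for at least one insertion, and Eq.~\eqref{rule} gives
\be\label{power}
p\geq\sum_bs_b\geq2K .
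\ee
This is the second half of Eq.~\eqref{main}, valid up to logarithms at fixed dimensionless couplings. The exponent is optimal, since Eq.~\eqref{oneloop} attains it. The heavy gauge bosons first contribute at the same order: each exchange gives an operator such as $J_{2i-1}J_{2i}/M_U^2$, and $K$ of them are needed to cover the ring.

The shift of the vacuum angle also depends on the harmonic $k$, which can be exponentially large. Every field has $\sum_c|X_c|$ at most $3^N$ times its dimension. Moreover $\Delta_b\geq6$ implies $\Delta_b\leq3(\Delta_b-4)$. It follows that
\be\label{harmonic}
3K|k|\leq3^N\sum_b\Delta_b\leq3^{N+1}p ,
\ee
so that $|k|\leq2\cdot3^N$ at the leading order $p=2K$.

\section{Unified axion window: constraints and signals}
\label{sec:pheno}

Balancing $\delta V$ against the QCD potential and using Eqs.~\eqref{power} and \eqref{harmonic}, we find
\be\label{theta}
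|\delta\theta_{\rm QCD}|\lesssim2\cdot3^N\,\frac{\Lambda^4}{\chi}\left(\frac\Lambda{M_U}\right)^{2K}.
\ee
The power of $M_U$ and the bound on the harmonic were derived above. The overall coefficient is estimated by dimensional analysis, with all loop factors omitted. For $K=4$, Eq.~\eqref{oneloop} shows that the relatively small fermion masses do not enhance the one-loop term. Numerically,
\be\label{thetanum}
|\delta\theta_{\rm QCD}|\lesssim2.4\times10^{-30}\times3^N\left(\frac\Lambda{10^8\GeV}\right)^{12}\left(\frac{2\times10^{16}\GeV}{M_U}\right)^8\qquad(K=4).
\ee

For $K=4$ and $\Lambda=v=10^8\GeV$, Eq.~\eqref{result} becomes
\be
f_a\simeq3^N\times4.3\times10^7\GeV,\qquad g_{a\gamma\gamma}\simeq3^{-M}\times5.4\times10^{-11}\GeV^{-1}.
\ee
Thus $N$ sets the mass and $M$ sets the coupling. As $M$ decreases from $N-1$ to $0$, the coupling rises from the vicinity of the QCD line to just below the CAST limit of $6.6\times10^{-11}\GeV^{-1}$ \cite{CAST}. Part of this range is excluded by astrophysical and haloscope searches, which apply as they do to any axion. Eq.~\eqref{thetanum} stays below $10^{-19}$ up to $N=22$, where $f_a$ exceeds $10^{18}\GeV$. The estimated coefficient could therefore be wrong by nine orders of magnitude without affecting the conclusion. Table~\ref{tab:bench} gives three examples in the mass range of ABRACADABRA \cite{abra}.

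\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$N$ & $f_a$ [GeV] & $m_a$ [eV] & $\EN$ & Eq.~\eqref{thetanum}\\
\midrule
12 & $2.3\times10^{13}$ & $2.5\times10^{-7}$ & $4.4\times10^3$ & $1\times10^{-24}$\\
14 & $2.1\times10^{14}$ & $2.8\times10^{-8}$ & $3.9\times10^4$ & $1\times10^{-23}$\\
17 & $5.6\times10^{15}$ & $1.0\times10^{-9}$ & $1.1\times10^6$ & $3\times10^{-22}$\\
\bottomrule
\end{tabular}
\caption{\small\it Examples with $K=4$, $M=5$, $v=10^8\GeV$ and $M_U=2\times10^{16}\GeV$. All have $g_{a\gamma\gamma}\simeq2.2\times10^{-13}\GeV^{-1}$.}
\label{tab:bench}
\end{table}

The number of SM-charged fields does not depend on $N$ or $M$, so the enhancement does not threaten perturbative unification. The light charged fields amount to $K$ Dirac $\mathbf5$'s and $2K$ scalar $\mathbf5$'s. If doublets and triplets have equal masses, at one loop they shift all the inverse gauge couplings by
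\be
\delta\alpha^{-1}=-\frac1{2\pi}\left(\frac{2K}3\ln\frac{M_U}{|m_\ell|}+\frac K3\ln\frac{M_U}{m_\pm}\right)\simeq-15 ,
\ee
where we used $K=4$, $|m_\ell|=10^5\GeV$ and $m_\pm=10^8\GeV$.

As in any non-supersymmetric SU(5) model, other thresholds are needed for the couplings to meet. SM running alone gives $\alpha^{-1}_{1,2,3}\simeq(37.5,\,46.2,\,45.3)$ at $2\times10^{16}\GeV$. A real scalar $(\mathbf8,\mathbf3)_0$ at $2\times10^7\GeV$ subtracts $(0,\,8.8,\,4.9)$, and two real scalars $(\mathbf8,\mathbf1)_0$ at $3\times10^8\GeV$ subtract $(0,\,0,\,2.9)$. With these fields the couplings unify at one loop, with $\alpha_U^{-1}\simeq22$. They fit in a $\mathbf{75}$ and a $\mathbf{24}$, which we take to be odd under a parity that forbids cubic terms. They have zero triality, so Section~\ref{sec:rule} applies unchanged.

The unbroken part of $\Gamma$ makes some of the heavy particles stable. We therefore assume that PQ is broken during inflation and that the temperature afterwards stays far below $|m_\ell|$. The heavy particles are then not produced, and the massless Nambu-Goldstone bosons do not thermalize. The axion can be the DM through misalignment, with a small initial angle when $f_a\gg10^{12}\GeV$.

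\subsection{An ultralight axion without a gluon coupling}

The bound of \cite{ANR} also covers axions that do not solve the strong CP problem. On this basis, axion-induced cosmic birefringence has been proposed as a way to exclude field theoretic GUTs \cite{NRW}. A small change in our model gives an axion of this type.

Set $M=N$, so that $t=1$. On each color link, take the $\sigma_j$ to be three new singlets $\rho^{(i,j)}$ with expectation values of order $v$, each with its own U(1). Define $\Gamma$ as before, and require in addition that its color anomaly vanish. The charge of an invariant operator is now $\sum_\nu x_\nu[J_\nu]$ plus a common charge $z$ under all the new U(1)'s.

The reduction is unchanged. The singlets of block $i$ must supply $u_{2i-1}$ on each of its three chains, and $z-u_{2i}$ under each of its three new U(1)'s. We call the block unmatched if either number is nonzero, and Eq.~\eqref{count} holds again.
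\begin{itemize}
\item If $z=0$, every active block is unmatched. The previous counting applies with $A_m=0$ and gives Eq.~\eqref{rule}.
\item If $z\neq0$, a block that is not unmatched has $u_{2i-1}=0$ and $u_{2i}=z$, and so satisfies Eq.~\eqref{ascent}. Every block then contributes at least 3 to Eq.~\eqref{count}, and $\Delta-4\geq3K-4\geq2K$.
\end{itemize}
A term in the potential either contains an insertion with $z\neq0$, or is subject to Eq.~\eqref{power}. In both cases it is of order $M_U^{-2K}$.

The phases of $\det\mathcal M_3$ and $\det\mathcal M_2$ are now independent fields. The first is a QCD axion with $\EN=2/3$. The second is an axion $b$ with no gluon coupling, for which
\be
g_{b\gamma\gamma}=\frac\alpha\pi\,\frac{\sqrt{3K}}{3^Nf},\qquad
m_b\lesssim2\sqrt{3K}\,\frac{\Lambda^2}f\left(\frac\Lambda{M_U}\right)^K ,
\ee
with the coefficient of the mass again estimated dimensionally. For $K=6$, $N=5$ and $v=10^8\GeV$ we find $g_{b\gamma\gamma}\simeq3\times10^{-13}\GeV^{-1}$ and $m_b\lesssim10^{-32}$\,eV, with $\alpha_U^{-1}\simeq15$. Such a field remains frozen until after recombination, as isotropic birefringence requires.

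\section{Discussion and outlook}
\label{sec:conclusions}

We have shown that the exponentially large photon coupling of \cite{FPRT} is compatible with a simple unified gauge group in four dimensions. The anomaly matching argument of \cite{ANR} remains valid for every symmetry that commutes with that group. What does not hold in general is the further conclusion that the axion of an emergent symmetry must be heavy. Its potential can be postponed to order $M_U^{-2K}$ with a number of charged multiplets linear in $K$. An axion above the QCD line would therefore not, by itself, exclude SU(5).

The construction has costs. It uses $3K(N+1)$ singlet scalars, and it does not solve the hierarchy problem. The singlets and one component of each of the $4K$ scalar $\mathbf5$'s must be tuned to be light, as the Higgs doublet is. These tunings differ from the cancellation excepted in \cite{ANR}. The tuned parameters are PQ invariant, no phase is adjusted, and every contribution to $\delta V$ is separately small. It would be interesting to find a supersymmetric version in which the splittings are natural.

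We have also taken $\Gamma$ to be a global symmetry, so our result covers Planck-suppressed operators only if they respect it. A finite subgroup is enough. Operators up to any fixed dimension carry finitely many different charges, so for large $P$ the subgroup $\mathbb Z_P^{5K}\subset\Gamma$ forbids the same ones as $\Gamma$. This subgroup has no SU(5) anomaly, which is a necessary condition for a discrete gauge symmetry \cite{discrete}. We have not constructed a gauged version, which would also require a treatment of the gravitational and cubic anomalies. Nor have we shown that the required spectrum arises in the string constructions of \cite{NRW}.

Within field theory, a measurement of $\EN$ tests whether the PQ symmetry commutes with the unified group. A large value is compatible with unification if that symmetry is an accident of the low-energy spectrum, as baryon number is in SU(5).

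\end{document}
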